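\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,bm}

\newcommand{\de}{\delta}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section} \numberwithin{table}{section}

\title[Finitely many expansions]
{Finitely many expansions in non-integer bases:\\ elementary proofs for the lower and top orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q\in(1,2)$ and consider expansions $x=\sum_{n\ge1}a_nq^{-n}$ with digits 0 and 1. Sidorov's paper on numbers with finitely many expansions makes two main assertions. The first is that $q_2=1.71\dots$ is the smallest base in which a number can have finitely many expansions but more than one. We prove this from scratch in half a page.

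The second is that in every base close enough to 2 there are numbers with exactly $m$ expansions, and that their Hausdorff dimension tends to 1 as $q\to2$. Its published proof contains an error. We give a complete elementary proof, which does not use the thickness of Cantor sets.
\end{abstract}

\maketitle

\section{Introduction and summary}

Fix $q\in(1,2)$ and put $L=1/(q-1)$. A 0-1 sequence $a=(a_n)_{n\ge1}$ is an \emph{expansion} of the number $\pi(a)=\sum a_nq^{-n}$. Let $N(x)$ count the expansions of $x$; it is positive precisely on $I_q=[0,L]$. Below the golden ratio $G$, every interior point of $I_q$ has a continuum of expansions \cite{EJK}. Above it, unique expansions appear; they were described by Glendinning and Sidorov \cite{GS}.

Sidorov \cite{S} went on to study the sets
\[
\U_q^{(m)}=\{x:N(x)=m\},\qquad \B_m=\{q\in(G,2):\U_q^{(m)}\ne\emptyset\}.
\]
His two main assertions are as follows (see Table~\ref{table} for the constants).
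\begin{enumerate}
\item \emph{Lower order} \cite[Proposition~2.4, Theorem~2.8]{S}: $q_2\in\B_2$, and no other base in $(G,q_f)$ lies in any $\B_m$ with $2\le m<\infty$.
\item \emph{Top order} \cite[Theorem~4.4]{S}: each $\B_m$ contains an interval $(2-\gamma_m,2)$, and $\dim_H\U_q^{(m)}\to1$ as $q\nearrow2$.
\end{enumerate}
We prove both in full.

The first has been built upon in \cite{BS,KK}. Its proof in \cite{S} quotes a classification from \cite{GS} and then locates the roots of a family of polynomials in five cases, partly numerically. In Section~\ref{sec:lower} we keep Sidorov's reduction to an equation between two unique expansions, in the symmetric form of \cite[Lemma~3.2]{KK}. One inequality then replaces the classification, and one chain of inequalities replaces the cases.

The argument for the second in \cite{S} uses the Newhouse gap lemma and the intersection theorem of \cite{HKY}. It passes through the identity $\U_q^{(m)}-\U_q^{(1)}=[-L,L]$ for $m\ge2$. This identity is false: the two sets are disjoint, so their difference misses 0. Baker and Bender \cite{BB} have already stated their belief that this proof has an irreparable mistake. Using a thickness theorem of Falconer and Yavicoli, they showed that $q\in\B_m$ if $|q-T_k|<T_k^{-mk-3}$, where $T_k$ is the $k$th multinacci number and $k$ is large. We know of no earlier valid proof for all $q$ near 2 when $m\ge3$. Our proof, in Section~\ref{sec:top}, is longer than the argument printed in \cite{S}, but the only result it quotes is the mass distribution principle.

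We use the following notation throughout. Put $\de=L-1$ and $a^{(n)}=\pi(a_{n+1}a_{n+2}\dots)$. A bar exchanges 0 and 1. As in \cite{S}, the digit $a_n$ is \emph{forced} if no expansion of $\pi(a)$ begins with $a_1\dots a_{n-1}\overline{a_n}$. Changing $a_n$ changes the remainder $a^{(n)}$ by 1, so
\begin{equation}\label{forced}
a_n=1\text{ is forced}\iff a^{(n)}>\de,\qquad a_n=0\text{ is forced}\iff a^{(n)}<1.
\end{equation}
Splitting by the first digit and using $\pi(\bar a)=L-\pi(a)$, we get for $0\le t\le\de$
\begin{equation}\label{split}
N\bigl((1+t)/q\bigr)=N(t)+N(1+t),\qquad N(1+t)=N(\de-t).
\end{equation}

\section{Lower order: $q$ below $q_f$}\label{sec:lower}

\begin{thm}\label{lower}
We have $q_2\in\B_2$. For every other $q\in(G,q_f)$ and every $x\in I_q$, either $N(x)=1$ or $N(x)$ is infinite.
\end{thm}

\begin{proof}
Let $G<q<q_f$ and $R=(q^2-1)\de=2+q-q^2$. Then
\begin{align*}
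q^{-1}+q^{-2}-R&=q^{-2}(q^2-1)\,(q^2-q-1),\\
q^{-1}+q^{-3}-R&=q^{-3}(q-1)\,(q^4-2q^2-q-1),\\
q^{-1}+q^{-4}-R&=q^{-4}(q-1)(q+1)^2\,(q^3-2q^2+q-1).
\end{align*}
The last factors define $G$, $q_2$ and $q_f$. Hence
\begin{equation}\label{chain}
2q^{-2}<q^{-1}+q^{-4}<R<q^{-1}+q^{-2}<1,
\end{equation}
the two outer inequalities being equivalent to $q>G$.

Suppose $1<N(x)<\infty$, and take two expansions of $x$ with the longest common prefix. Their tails after the first disagreement are unique expansions, of numbers $t$ and $1+t$. Thus $N(t)=N(\de-t)=1$.

A unique expansion cannot contain $011$: by \eqref{forced} this would give $1>q^{-1}+q^{-2}(1+\de)$, that is, $q>q_f$. By symmetry it cannot contain $100$. Since $\de<1/q$, the expansions of $t$ and $\de-t$ begin with 0. They therefore have the form $0^i(01)^\infty$ with $0\le i\le\infty$, whose value is $q^{-i}/(q^2-1)$. So $q^{-i}+q^{-j}=R$ for some $i\le j\le\infty$. By \eqref{chain}, $i=1$ and $j=3$, whence $q=q_2$.

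Conversely, each $0^i(01)^\infty$ is a unique expansion by \eqref{forced}, because $1/(q^2-1)>\de$ and $q/(q^2-1)<1$. For $q=q_2$ the values with $i=1$ and $i=3$ add up to $\de$, so \eqref{split} gives a number with exactly two expansions.
\end{proof}

\section{Top order: $q$ near 2}\label{sec:top}

\begin{thm}\label{top}
For each $m\ge1$ there is a constant $C_m$ such that, for all $q$ close enough to 2,
\[
\dim_H\U_q^{(m)}\ge1-\frac{C_m}{|\log(2-q)|}.
\]
In particular, $\dim_H\U_q^{(m)}\to1$ as $q\nearrow2$, and some interval $(2-\gamma_m,2)$ lies in $\B_2\cap\dots\cap\B_m$.
\end{thm}

Define the integer $p$ by $\frac14<\theta\le\frac12$, where $\theta=(2-q)2^p$. We take $p$ large in terms of $m$. The symbols $O$ and $o$ refer to $p\to\infty$ with $m$ fixed. Since $L\to1$ and $q^p\de=\theta+o(1)$,
\begin{equation}\label{delta}
4Lq^{-p-5}<\de<q^{-p}.
\end{equation}
If $a$ and $a'$ first differ at place $n$, and $a_n$ is not immediately followed by $p$ digits $\overline{a_n}$, then
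\begin{equation}\label{sep}
|\pi(a)-\pi(a')|\ge(q^{-p}-\de)q^{-n}>0.
\end{equation}
So \emph{a digit is forced unless $p$ opposite digits follow it}.

We shall write one expansion with $m-1$ long runs, and keep further long runs out of the expansions that branch off it. This is easy except during the long runs themselves, when we have no digits to choose. The remedy depends on whether a branch can ever rejoin the expansion it left.

\subsection{$\bm{m\le2}$: trunks and branches.}
Call a 0-1 sequence \emph{tame} if any $p-20$ consecutive digits include two 0s and two 1s. A sequence $a$ is a \emph{trunk} with \emph{forks} $k_1<\dots<k_r$ if
\begin{itemize}
\item the word $10^{p+5}$ starts at each place $k_j$, and no other digit of $a$ is followed by $p$ opposite digits;
\item for each $j$, $\pi(a)$ has an expansion, the $j$th \emph{branch}, consisting of $a_1\dots a_{k_j-1}01^p$ and a tame tail.
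\end{itemize}
An expansion of $\pi(a)$ can leave $a$ only at a fork, and all digits of a branch after its fork are forced. Hence \emph{the $j$th branch is the only expansion that leaves $a$ at $k_j$}, and $N(\pi(a))=r+1$.

We build trunks by letting the branches take turns, as in Schmidt's proof that winning sets have a winning intersection \cite{Sch}; see \cite{FP} for such games in non-integer bases. For a word $u$, let $I(u)$ be the set of numbers with an expansion beginning with $u$. It is an interval of length $Lq^{-|u|}$. If $I(u)\subset I(v)$, then $v$ extends to a word $v'$ of length $|u|+2$ with $I(v')\subset I(u)$: follow an expansion of the midpoint of $I(u)$.

Suppose $I(u)\subset I(v_j)$ for $j=1,\dots,r$. A \emph{round} is the following operation. For each $j$ in turn, extend $v_j$ as just described, append $0101$ to it, and extend $u$ in the same way to restore $I(u)\subset I(v_j)$. Finally append $01$ to $u$. A round adds $8r+2$ digits to $u$. Between rounds we may append any digits to $u$.

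A \emph{play} is an infinite sequence of rounds, the first played at once, with at most $p/2$ free digits between consecutive rounds. We call $(u;v_1,\dots,v_r)$ a \emph{position with $r$ forks} if every play from it converges to a trunk and its branches, with fixed forks $k_j\le|v_j|$. The empty word is a position with no forks. By \eqref{delta}, $(10^{p+5};0)$ is a position with one fork, since every expansion of a number $\ge1$ begins with $1^p$. The next lemma therefore settles $m\le2$.

\begin{lemma}\label{dim}
The values of the trunks played from a position with $r<m$ forks form a set of Hausdorff dimension at least $1-O(1/p)$.
\end{lemma}

\begin{proof}
Alternate rounds, played by a fixed rule, with blocks of $\ell=\lfloor p/2\rfloor$ fair random digits. After $i$ blocks there are $2^{\ell i}$ equally likely prefixes. By \eqref{sep}, trunks with different prefixes have values at least $cq^{-(\ell+8r+2)i}$ apart, with $c>0$ independent of $i$. So each interval $J$ has probability at most $C|J|^\alpha$, where $\alpha=\ell/(\ell+8r+2)$ and $C$ is independent of $J$. By the mass distribution principle \cite[Chapter~4]{F}, a set carrying such a probability measure has dimension at least $\alpha$.
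\end{proof}

\subsection{$\bm{m\ge3}$: some branch rejoins its trunk.}
For a branch $b$ of a trunk $a$, put $e_n=b_n-a_n$ and $d_n=b^{(n)}-a^{(n)}$. Then $|d_n|\le L$ and
\begin{equation}\label{orbit}
d_n=qd_{n-1}-e_n.
\end{equation}
The branch \emph{rejoins} the trunk if $d_n=0$ for some $n$ after its fork. In that event we can add expansions one at a time. Case~1 below adapts the tribonacci construction of \cite[Proposition~4.6]{S}; compare also \cite{BB}.

\begin{prop}\label{ladder}
If some branch of some trunk rejoins it, then $\dim_H\U_q^{(m)}\ge1-O(1/p)$.
\end{prop}

\begin{proof}
Let $A$ and $B$ be the words of the trunk and the branch from just after the fork to the first $n$ with $d_n=0$. Then $\pi(B)=1+\pi(A)$, and the last digits of $A$ and $B$ differ. Their length exceeds $p$, because $\pi(1^p)<1$.

At the places beyond the first $p+5$ where $A$ and $B$ agree, replace the common digits by $0,1,0,1,\dots$ in both words. This preserves the properties above. If either word were now constant on $p-20$ consecutive places beyond the first $p+5$, the words would agree at no more than one of these places. The original $B$ would be constant on the others, contrary to tameness. So every run of $A$ or $B$, apart from the initial one, is now shorter than $p-15$.

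For a word $W$ and $y\in I_q$, write $Wy=\pi(W)+q^{-|W|}y$. We construct a nonconstant affine map $t\mapsto t^*$, taking either $[0,\de]$ or $[3\de/4,\de]$ into itself, such that
\begin{equation}\label{step}
N(t^*)=N(t),\qquad N(1+t^*)=N(t)+N(1+t).
\end{equation}

\medskip\noindent\textbf{Case 1:} $A$ consists of 0s. For $t\in[0,\de]$ put $t^*=At$, so that $1+t^*=Bt$. When followed by an expansion of $t$, all digits of $A$ are forced, and so are all digits of $B$ before its final 1. Now \eqref{split} gives \eqref{step}.

\medskip\noindent\textbf{Case 2:} $A$ contains a 1. Then $A$ begins with $0^{p+5}$, so $Ay<\de/4$ for all $y\in I_q$. Choose $(P,Q)=(A,B)$ or $(\bar A,\bar B)$ so that $P$ ends in $10^j$ with $1\le j<p-15$. Then $Q$ ends in 1. For $t\in[3\de/4,\de]$ put $y=q^jt$, so that $\de<y<q^{-15}$ and $N(y)=N(t)$.

Append an expansion of $y$ to $P$ and to $Q$; it begins with 0. In each word the digits before the last 1 are forced, by the bound on runs. The last 1 of $Q$ is forced as well, since $y>\de$. Hence $N(Qy)=N(t)$ and $N(Py)=N(t)+N(1+t)$. By reflection, \eqref{step} holds with $t^*=\de-Ay$ if $P=A$, and with $t^*=\de-A(L-y)$ if $P=\bar A$.

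\medskip
A trunk $a$ with a single fork at place 1 gives $t=\de-a^{(1)}\in[3\de/4,\de]$ with $N(t)=N(1+t)=1$. By Lemma~\ref{dim}, these $t$ form a set of dimension at least $1-O(1/p)$. Apply our map $m-2$ times, and then \eqref{split}.
\end{proof}

\subsection{$\bm{m\ge3}$: no branch rejoins its trunk.}
Assume from now on that no branch of any trunk rejoins it. We shall move every branch away from the trunk at suitable times, and then insert another fork.

An \emph{orbit} is any real sequence satisfying \eqref{orbit} with integer \emph{digits} $e_n$. Write $\|\cdot\|$ for the distance to the nearest integer. Modulo 1, a choice of digits is felt only about $p$ steps later:

\begin{lemma}\label{delay}
Let $d,d'$ be orbits with digits $e,e'$.
\begin{enumerate}
\item If $d_t=d'_t$ and both orbits are $O(1)$ on $[t,n]$, then $\|d_n-d'_n\|=O(2^{n-t-p})$.
\item If both are bounded by $L$ in modulus, $d_n-d_n'=1$, and $e_{n+i}\ge0\ge e'_{n+i}$ for $1\le i\le10$, then $\|d_{n+p}-d'_{n+p}\|>1/10$.
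\end{enumerate}
\end{lemma}

\begin{proof}
Writing $q=2-(2-q)$ in \eqref{orbit} gives
\[
d_n\equiv2^{n-t}d_t-(2-q)\sum_{i=t}^{n-1}2^{n-1-i}d_i\pmod1,
\]
which proves (1). In (2) it gives $d_{n+p}-d'_{n+p}\equiv-\theta S$, where $S=\sum_{i=0}^{p-1}2^{-1-i}(d_{n+i}-d'_{n+i})$. The signs of the digits imply $d_{n+i}-d'_{n+i}\ge-2Lq^{i-10}$ for $1\le i\le10$. Hence $\frac12-\frac{11}{1024}-o(1)\le S\le\frac12+L$, and so $0.12<\theta S<0.76$.
\end{proof}

\begin{lemma}\label{periodic}
Let $0<|z|\le L/3$. There are an orbit $(z_n)$ with $z_0=z$, $|z_n|\le L$ and digits $f_n\in\{0,\pm1\}$, and a nonempty list of positive integers $t_1<t_2<\cdots$, pairwise more than 20 apart modulo $p$, such that
\begin{enumerate}
\item $\|z_{t_i+lp}\|\ge1/20$ for all $i$ and all $l\ge0$;
\item $f_n=0$ unless $n$ is within 21, modulo $p$, of some $t_i\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By default let $f_n$ be an integer nearest to $qz_{n-1}$, so that $|z_n|\le1/2$. Note that $\|z_n\|$ does not depend on $f_n$. Add $n$ to the list if $\|z_n\|\ge1/20$ and $n$ is more than 20 away, modulo $p$, from all earlier entries.

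At each time $n=t_i+lp$, where $\|z_n\|\ge1/20$ by induction, we use one of two options instead of the default. The first rounds $qz_{n-1}$ down and continues with ten digits from $\{0,1\}$, chosen so that $|z_{n+10}|\le1/2$. Such digits exist because the sums $\sum_{i=0}^9c_iq^i$ with $c_i\in\{0,1\}$ run from 0 to at least $q^{10}-1$ with gaps at most 1. The second option rounds up and continues likewise with digits from $\{0,-1\}$. By Lemma~\ref{delay}(2), one option ensures $\|z_{n+p}\|\ge1/20$ for every continuation bounded by $L$. We take that option, which gives (1).

A nonzero default digit $f_n$ requires $1/4<|z_{n-1}|\le1/2$. For $n>1$ this puts $n-1$ within 20 of an entry, modulo $p$; for $n=1$ it makes 1 an entry. This gives (2). If the list were empty, all digits would vanish and $z$ would be 0.
\end{proof}

The next lemma makes a small difference large at many times, while using few classes modulo $p$.

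\begin{lemma}\label{many}
For each $s$ there is $F(s)$ with the following property. If $p$ is large and $d_0\ne0$ is small, both in terms of $s$, then there is an orbit $d_0,\dots,d_T$, bounded by $F(s)$, such that
\begin{enumerate}
\item its digits lie in $\{0,\pm1\}$, the first two vanish, and the nonzero ones occupy at most $F(s)$ classes modulo $p$;
\item $\|d_n\|\ge1/25$ at $s$ times $n\in(T-p,T]$, pairwise more than 20 apart.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $d_0>0$. Choose integers $n_0$ and $\kappa$ with
\[
q^{n_0}d_0=L+\beta,\qquad q^\kappa\de=L+\eta,\qquad |\beta|,|\eta|\le L/3.
\]
Then $\kappa\in\{p+1,p+2\}$. Also $\eta\ne0$, for otherwise $\pi(10^\kappa)=\pi(01^\kappa)$ and every branch would rejoin its trunk. Apply Lemma~\ref{periodic} to $\beta$ and $\eta$; if $\beta=0$, use zero digits and an empty list.

Let $Z\subset\mathbb Z/p\mathbb Z$ consist of 0 and the first $s$ entries of each list (all entries, if there are fewer). Choose $w$ so that no two points of $Z$ have distance in $[w/4,(s+3)w]$. By the pigeonhole principle, one of the numbers $w=200s(4s+13)^i$, $0\le i\le(2s+1)^2$, will do. Put
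\[
n_l=n_0+lp-w\min(l,s+1),\qquad Z_l=n_l+Z.
\]
The identity $L=(q^i-q^{i-1}-\dots-1)+q^i\de$, with $i=\kappa-(n_{l+1}-n_l)$, gives
\[
Lq^{-n_l}=(q^i-q^{i-1}-\dots-1)q^{-n_l}+(L+\eta)q^{-n_{l+1}}.
\]
Iterating, we express $d_0$ as the sum of the values of the following strings of digits:
\begin{itemize}
\item for each $l\ge0$, \emph{block} $l$, namely $1,-1,\dots,-1$ at the places $n_{l+1}-\kappa,\dots,n_l$;
\item \emph{component} 0, the digits of $\beta$ shifted by $n_0$;
\item for each $l\ge1$, \emph{component} $l$, the digits of $\eta$ shifted by $n_l$.
\end{itemize}
Let $e$ be their digitwise sum. Then $d_n$ is the sum of the values of their tails after place $n$.

Call the list entries of component $l$, shifted by $n_l$, its \emph{marks}. Let $T$ be the $s$th smallest of all marks, counted with multiplicity. It is at most the first mark of component $s$. So component $l>s$ vanishes up to place $T+(l-s)p/2$, and together these components contribute $o(1)$ to $d_n$ for $n\le T$. In particular $|d_n|\le(s+2)L+o(1)$.

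By the choice of $w$, the sets $Z_0,\dots,Z_s$ are at least $3w/4$ apart. For $l\le s$, the blocks after block $l$ lie in $n_l-[w,(s+1)w+2]$ modulo $p$, so they too are at least $3w/4$ from $Z_l$. We claim:
\begin{quote}
if $l\le s$, $n_l<n\le T$, and $n$ is within 21 of $Z_l$, then all blocks and all components other than component $l$ vanish on $[n,n+w/2]$.
\end{quote}
Only components $l'\le s$ remain to be checked. Up to its $s$th mark, or forever if it has none, such a component has nonzero digits only within 21 of $Z_{l'}$. That mark is at least $T$ and lies in $Z_{l'}$, so it exceeds $n+w/2$. The claim follows.

The claim applies at every nonzero digit of a component up to time $T$, and the blocks are disjoint. So no two nonzero digits share a place up to $T$. They occupy a number of classes bounded in terms of $s$, and $n_0$ is large when $d_0$ is small. This proves (1).

For each of the $s$ smallest marks, take the time $n\in(T-p,T]$ congruent to it. These times are more than 20 apart. The component owning the mark contributes to $d_n$ a number at least $1/20$ from the integers. By the claim, all the rest is at most $(s+1)Lq^{-w/2}+o(1)<1/100$ in modulus. This proves (2).
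\end{proof}

Now consider a play from a position with $r<m$ forks, with rounds at intervals $O(1)$. The current prefix $u$ \emph{secures} a time $n>|u|$ for a given branch if $\|d_n\|\ge1/100$ for every trunk that begins with $u$ and has these forks.

\begin{lemma}\label{renew}
If $u=a_1\dots a_{n-1}$ secures $n$, then $u10^{10}$ or $u01^{10}$ secures $n+p$.
\end{lemma}

\begin{proof}
Otherwise there are trunks $a$ and $a'$, beginning with these two words, whose branches $b$ and $b'$ have $\|d_{n+p}\|,\|d'_{n+p}\|<1/100$. As $Lq^{-10}<0.001$, we have
\[
b^{(n)}=a^{(n)}+d_n\in[0.009,0.991],\qquad q^n|\pi(a)-\pi(a')|<0.003.
\]
So $\pi(a')\in I(b_1\dots b_n)$, and by uniqueness $b'$ begins with $b_1\dots b_n$. Thus $d_n-d_n'=1$, and Lemma~\ref{delay}(2) gives a contradiction.
\end{proof}

A secured time can therefore be renewed forever by prescribing eleven digits of the trunk in every $p$. When we do this, we call its class modulo $p$ a \emph{slot} of the branch. We shall keep $O(1)$ slots in all, more than 20 apart, which leaves room for rounds at intervals $O(1)$. We may abandon a slot at any moment.

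\begin{lemma}\label{slots}
The play can be continued so that a given branch gains $s$ slots, while at most $F(3s)+2s$ existing slots are abandoned.
\end{lemma}

\begin{proof}
It is enough to secure $s$ times, more than 20 apart and within the next $p/2$ places, while abandoning at most $F(3s)$ slots. Those times then become slots, at the cost of at most $2s$ neighbouring ones.

Fix a continuation that keeps the slots, and look at its next $p/2$ places. The last round has determined the branch up to place $|u|-O(1)$. So by Lemma~\ref{delay}(1), each of these places with $\|d_n\|\ge1/50$ is already secured. If there are $21s$ of them, we are done.

Otherwise $\|d_n\|<1/50$ on some interval of length $\sqrt p$. There $\|d_{n+1}\|=2\|d_n\|+O(2^{-p})$, so $\|d_n\|=o(1)$ on its first half. Follow the continuation to the end of a round inside that half, say $a_{t+1}a_{t+2}=01$. Then $1/4\le a^{(t)}\le1/2+o(1)$, so $|d_t|\le3/4+o(1)$ and hence $d_t=o(1)$. By assumption $d_t\ne0$.

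Apply Lemma~\ref{many} to $d_t$, with $3s$ in place of $s$ and with time starting at $t$. Call the resulting orbit $\tilde d$ and its digits $\tilde e$. Choose $s$ of its $3s$ times within an interval of length $p/3$, and let $n$ be the first of them. We can find $t'\in[t,n-3]$ such that
\[
n-t'\le p^{2/3},\qquad \tilde d_{t'}=o(1),\qquad \tilde e_{t'+1}=\tilde e_{t'+2}=0,
\]
and no slot uses the places $t'+1$ and $t'+2$. Indeed, take $t'=t$ if $n-t\le p^{2/3}$. Otherwise take $t'$ near the start of a run of $\sqrt p$ zeros of $\tilde e$ in $(n-p^{2/3},n)$.

Abandon the slots, at most $F(3s)$ in number, whose digits meet a class occupied by $\tilde e$. For $t<i\le t'$ write $a_i=0$ where $\tilde e_i=1$, and $a_i=1$ where $\tilde e_i=-1$. Fit the rounds and the remaining slots into the other places, and finish with $a_{t'+1}a_{t'+2}=01$.

For any trunk with this prefix, the 0-1 word
\[
b_1\dots b_t\,(a_{t+1}+\tilde e_{t+1})\dots(a_{t'}+\tilde e_{t'})
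\]
leaves the remainder $a^{(t')}+\tilde d_{t'}$, which lies in $I_q$. By uniqueness, this word begins the branch. Thus $d_{t'}=\tilde d_{t'}$, and by Lemma~\ref{delay}(1) the $s$ chosen times are secured.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{top}]
By Proposition~\ref{ladder} we may assume that no branch rejoins its trunk. By Lemma~\ref{dim} it then suffices to pass from a position with $r\le m-2$ forks to one with $r+1$.

Apply Lemma~\ref{slots} to the branches $1,\dots,r$ in turn, giving $s_j$ slots to branch $j$, where
\[
s_j=2+\sum_{j<i\le r}\bigl(F(3s_i)+2s_i\bigr).
\]
These numbers depend only on $r$, and every branch ends with at least two slots. Play on until a round ends at a place $k-1$, where $k$ is more than $\sqrt p$ from every slot modulo $p$. Each branch now has two secured times in $[k+\sqrt p,\,k+p-\sqrt p]$, more than 20 apart.

We claim that $(u10^{p+5};v_1,\dots,v_r,u0)$ is a position with the additional fork $k$. The trunk and the new branch behave as for $(10^{p+5};0)$. It remains to check, in any play, that the limit $b$ of an old word $v_j$ still has a tame tail.

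At time $|v_j|=k-O(1)$, the orbit of $b$ agrees with its orbit in a play without the new fork. So Lemma~\ref{delay}(1) gives $\|d_n\|\ge1/100-o(1)$ at both secured times $n$. At these times $a^{(n)}=o(1)$, whence $\|b^{(n)}\|>1/200$. Each of the two words $b_{n+1}\dots b_{n+10}$ therefore contains both a 0 and a 1.

Take any $p-20$ consecutive digits of $b$ reaching beyond $v_j$. Either they contain a word $0101$ from a round, or they lie in $[k-O(1),k+p+O(1)]$ and so contain both of these ten-digit words. In either case they include two 0s and two 1s.
\end{proof}

\begin{rmk}
The constants $\gamma_m$ given by the proof are effective but extremely small, because of the recursion for the $s_j$.
\end{rmk}

\section{Summary and open questions}

We have shown that
\begin{itemize}
\item in the lower order, the chain \eqref{chain} singles out $q_2$;
\item in the top order, either a branch rejoins its trunk and an affine map adds one expansion at a time, or none does and forks can be added one at a time.
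\end{itemize}
The proof leaves the following questions unanswered.
\begin{itemize}
\item Can $\gamma_m$ be taken as large as a negative power of $m$?
\item Does $\bigcap_{m\ge2}\B_m$ contain an interval?
\item Is $1-\dim_H\U_q^{(m)}=O(2-q)$ for fixed $m$? By \cite[Theorem~A]{BB}, this holds very near the multinacci numbers.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
constant & positive root of & approximate value\\ \hline
$G$ & $x^2-x-1$ & 1.61803\\
$q_2$ & $x^4-2x^2-x-1$ & 1.71064\\
$q_f$ & $x^3-2x^2+x-1$ & 1.75488\\
$T_k$ & $x^k-x^{k-1}-\dots-x-1$ & $2-2^{-k}$
\end{tabular}
\medskip
\caption{Constants.}\label{table}
\end{table}

\begin{thebibliography}{99}

\bibitem{BB} S. Baker and G. Bender, \emph{On finitely many base $q$ expansions}, arXiv:2501.09582.

\bibitem{BS} S. Baker and N. Sidorov, \emph{Expansions in non-integer bases: lower order revisited}, Integers \textbf{14} (2014), Paper A57.

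\bibitem{EJK} P. Erd\H os, I. Jo\'o and V. Komornik, \emph{Characterization of the unique expansions $1=\sum q^{-n_i}$ and related problems}, Bull. Soc. Math. France \textbf{118} (1990), 377--390.

\bibitem{F} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, Wiley, 1990.

\bibitem{FP} D. F\"arm and T. Persson, \emph{Non-typical points for $\beta$-shifts}, arXiv:1004.4812.

\bibitem{GS} P. Glendinning and N. Sidorov, \emph{Unique representations of real numbers in non-integer bases}, Math. Res. Lett. \textbf{8} (2001), 535--543.

\bibitem{HKY} B. Hunt, I. Kan and J. Yorke, \emph{When Cantor sets intersect thickly}, Trans. Amer. Math. Soc. \textbf{339} (1993), 869--888.

\bibitem{KK} V. Komornik and D. Kong, \emph{Bases in which some numbers have exactly two expansions}, arXiv:1705.00473.

\bibitem{Sch} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

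\bibitem{S} N. Sidorov, \emph{Expansions in non-integer bases: lower, middle and top orders}, J. Number Theory \textbf{129} (2009), 741--754; arXiv:math/0608263.

\end{thebibliography}

\end{document}
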